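\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ee}{\overrightarrow{e}}

\title{A short proof of the semidegree bound\\ for powers of Hamilton cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and H\"aggkvist proved that a tournament on $n$ vertices whose in- and out-degrees are all at least $\frac n4+\eps n$ contains the $k$-th power of a Hamilton cycle, provided that $n$ is large. Dragani\'c, Munh\'a Correia and Sudakov reduced the term $\eps n$ to $c(k)n^{1-1/\lceil k/2\rceil}$. We give a short, self-contained proof of their theorem. It cuts the tournament into pieces of constant size and joins them in a single round of linking. The only tools are double counting, the Cauchy--Schwarz inequality and the existence of large transitive subtournaments.
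\end{abstract}

\section{Introduction}

Many results in extremal graph theory say that large degrees force a spanning cycle. The model is Dirac's theorem \cite{Dirac}, which Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} extended to powers of Hamilton cycles in large graphs. For oriented graphs the natural parameter is the \emph{minimum semidegree} $\delta^0$, the smallest in-degree or out-degree of a vertex. The \emph{$k$-th power of a Hamilton cycle} is then a cyclic ordering of the vertices in which each vertex sends an edge to each of the next $k$. The semidegree threshold for large oriented graphs is known when $k=1$ \cite{KKO}; see \cite{DHLMPT} for bounds when $k\ge2$.

Tournaments are better understood. There the threshold for a Hamilton cycle is about $n/4$, and Bollob\'as and H\"aggkvist showed that asymptotically it is the same for all powers.

\begin{thm}[\cite{BH}]\label{thm:BH}
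Fix $k$ and $\eps>0$. If $n$ is large enough, then every $n$-vertex tournament $T$ with $\delta^0(T)\ge\frac n4+\eps n$ contains the $k$-th power of a Hamilton cycle.
\end{thm}

\noindent Three decades later, Dragani\'c, Munh\'a Correia and Sudakov obtained a much smaller error term.

\begin{thm}[\cite{DMS}]\label{thm:main}
For each positive integer $k$ there is $c=c(k)>0$ with the following property. If $T$ is an $n$-vertex tournament and $\delta^0(T)\ge\frac n4+cn^{1-1/\lceil k/2\rceil}$, then $T$ contains the $k$-th power of a Hamilton cycle.
\end{thm}

\noindent They also showed that for even $k$ the exponent cannot be lowered, assuming the conjectured order of the Tur\'an numbers of complete bipartite graphs.

The proof in \cite{DMS} uses dependent random choice, together with the theorem that every tournament contains the $k$-th power of a path of linear length \cite{DDF}. It first deals with tournaments whose balanced cuts are all dense. In the remaining case it extracts two almost regular halves, sorts the other vertices into several classes, and covers each class by a separate construction. In this paper we prove Theorem \ref{thm:main} without these ingredients. Every result that we use is proved below.

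\subsection{Proof outline}

\noindent\textbf{Tiles and links.} We cover all but a bounded number of vertices by \emph{tiles}. These are transitive sets of a large constant size $K$, whose first few vertices have many common in-neighbors and whose last few have many common out-neighbors. A tile remains the $k$-th power of a path even if we remove its whole middle, and almost every vertex lies in the middle of a tile. So we can join the tiles greedily by short \emph{links}, which only have to avoid a small fraction of the vertices.

\medskip
\noindent\textbf{Crossing a sparse cut.} A link can fail to exist only if it must cross a cut $(A,B)$ with few edges from $A$ to $B$, and there is essentially at most one such cut. We cross it by \emph{bridges}, which exist between any two sets joined by $Cn^{2-1/\lceil k/2\rceil}$ edges. Extra crossings are forced by a set $Z$ of exceptional vertices, about one for each tile inside $Z$. But the degree condition gives $\Omega(n|Z|)$ extra crossing edges, so for large $K$ there are bridges to spare. Finally, each vertex $v$ missed by the tiles is inserted into a bridge from $N^-(v)$ to $N^+(v)$.

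\medskip
Several ideas here come from \cite{DMS}: chains with heads and tails, links that grow by iterated neighborhoods and borrow vertices from other chains, bridges and the rule that keeps them apart, and the degree count that pays for exceptional vertices. Borrowing vertices from transitive sets of constant size also appears in the work of Gir\~ao, Kor\'andi and Scott \cite{GKS}. Our savings have three sources. Tiles of constant size replace long paths. One structural lemma serves all tournaments, with or without a sparse cut. And bridges are found by a short count in the spirit of Moon and Moser \cite{MM}.

\medskip
\noindent\textbf{Notation:} Throughout, $T$ is a tournament with vertex set $V$ and $|V|=n$. We write $\ee(X,Y)$ for the number of edges from $X$ to $Y$, and say that $X$ \emph{dominates} $Y$ if every vertex of $X$ sends an edge to every vertex of $Y$. The in- and out-neighborhoods of $v$ are $N^-(v)$ and $N^+(v)$, and $d^\pm_X(v)=|N^\pm(v)\cap X|$. A set is \emph{transitive} if its vertices can be listed so that each dominates all later ones, and we always list it in this order. A \emph{$k$-path} is a sequence of at least $k$ distinct vertices in which each vertex dominates those at most $k$ places after it. Two disjoint $k$-paths can be concatenated if the last $k$ vertices of one dominate the first $k$ of the other. By reversing all edges, each lemma about in-neighbors gives one about out-neighbors, and we use both.

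\medskip
Section \ref{sec:prelim} contains three simple lemmas and the linking lemma. Sparse cuts are treated in Section \ref{sec:cuts} and bridges in Section \ref{sec:bridge}. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and close with some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{A few simple lemmas}

The first lemma is folklore.

\begin{lem}\label{lem:folk}
For every $d>0$, a tournament has fewer than $2d+1$ vertices of in-degree less than $d$. Every tournament on at least $2^s$ vertices contains a transitive set of size $s$.
\end{lem}

\begin{proof}
Among any $m$ vertices, one has at least $(m-1)/2$ in-neighbors. This gives the first statement. For the second, take a vertex with at least $2^{s-1}$ in-neighbors and apply induction to them.
\end{proof}

The next one is the usual argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lem}\label{lem:common}
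For every $\eps\in(0,1)$ and integer $h\ge1$ there is an integer $L=L(\eps,h)\ge2^h$ such that the following holds. If $U,W\subseteq V$, $|U|\ge L$, and every vertex of $U$ has at least $\eps n$ in-neighbors in $W$, then $U$ contains a transitive $h$-set with at least $n/L$ common in-neighbors in $W$.
\end{lem}

\begin{proof}
Let $s=\lceil2h/\eps\rceil$ and $L=\lceil2^{s+1}/\eps\rceil$, and take a transitive $s$-set $U_0\subseteq U$. There are at least $\eps ns$ edges from $W$ to $U_0$. Vertices with fewer than $h$ out-neighbors in $U_0$ send at most $hn\le\eps ns/2$ of them. Hence at least $\eps n/2$ vertices of $W$ dominate an $h$-subset of $U_0$, and at least $\eps n/2^{s+1}$ of them dominate the same one.
\end{proof}

The degree condition gives edges across every cut, as follows.

\begin{lem}\label{lem:cut}
Suppose that $\delta^0(T)\ge\frac n4+D$, and let $V=X\cup Y\cup Z$ be a partition. Put $m=\min\{|X|,|Y|\}$ and $\mu=\max\{\ee(X,Z),\ee(Z,Y)\}$. Then
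\[
\ee(X,Y)\ \ge\ m\Big(D+\frac n4-\frac m2\Big)-\mu\ \ge\ m\Big(D+\frac{|Z|}4\Big)-\mu .
\]
\end{lem}

\begin{proof}
If $|X|=m$, then summing out-degrees over $X$ gives $m(\frac n4+D)\le\binom m2+\ee(X,Y)+\ee(X,Z)$. If $|Y|=m$, sum in-degrees over $Y$ instead. The second inequality holds because $2m\le n-|Z|$.
\end{proof}

\subsection{Linking}

\begin{defn}
Let $0<\alpha\le\frac1{10}$ and put $\gamma=\alpha^2/10$. A cut $(W,V\sm W)$ is \emph{$\alpha$-sparse} if both sides have at least $\alpha n$ vertices and $\ee(W,V\sm W)<\gamma n^2$.
\end{defn}

Two large sets can be linked unless a sparse cut separates them.

\begin{lem}[Linking]\label{lem:link}
For every $k$ and $0<\alpha\le\frac1{10}$ there is $\eta>0$ such that the following holds for large $n$. Let $S,S'\subseteq V$ have size at least $2\alpha n$, and suppose that no $\alpha$-sparse cut $(W,V\sm W)$ has $S\subseteq W$ and $|S'\sm W|\ge\alpha n$. Then for every $F\subseteq V$ with $|F|\le\eta n$, there is a $k$-path on at most $1/\eta$ vertices which avoids $F$, has its first $k$ vertices in $S$, and has its last $k$ vertices in $S'$.
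\end{lem}

\begin{proof}
Let $\ell=L(\gamma/2,k)$ and $\eta=\min\{\frac1{2\ell},\frac\gamma{3k}\}$, so that $\eta\le\alpha/2$. Put $W_0=S$, and obtain $W_{i+1}$ from $W_i$ by adding all vertices with at least $\gamma n/2$ in-neighbors in $W_i$. As long as $|S'\sm W_i|\ge\alpha n$, the hypothesis gives
\[
\gamma n^2\le\ee(W_i,V\sm W_i)\le|W_{i+1}\sm W_i|\cdot n+\gamma n^2/2,
\]
so $|W_{i+1}\sm W_i|\ge\gamma n/2$. Hence there is $t\le2/\gamma$ with $|S'\sm W_t|<\alpha n$, and then $|S'\cap W_t|\ge\alpha n$.

We prove the following by induction on $i\le t$: for every $U\subseteq W_i\sm F$ with $|U|\ge(i+1)\ell$, there is a $k$-path in $W_i\sm F$ on at most $(i+1)k$ vertices, whose first $k$ vertices are in $S$ and whose last $k$ are in $U$. For $i=0$, take a transitive $k$-subset of $U$. Now let $i\ge1$. If $|U\cap W_{i-1}|\ge i\ell$, apply induction to $U\cap W_{i-1}$. Otherwise $|U\sm W_{i-1}|\ge\ell$, so by Lemma \ref{lem:common} some transitive $k$-set $H\subseteq U\sm W_{i-1}$ has at least $n/\ell$ common in-neighbors in $W_{i-1}$. At least $n/(2\ell)\ge i\ell$ of them lie outside $F$. Apply induction to these vertices, and append $H$ to the resulting $k$-path.

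Finally, take $i=t$ and $U=(S'\cap W_t)\sm F$, which has at least $\alpha n/2\ge(t+1)\ell$ vertices. The $k$-path we get has at most $(t+1)k\le3k/\gamma\le1/\eta$ vertices.
\end{proof}

\section{Sparse cuts}\label{sec:cuts}

The following lemma contains all the structure that we need. Part (b) will supply the bridges, and part (c) will tell us which links exist.

\begin{lem}\label{lem:structure}
Let $0<\alpha\le\frac1{10}$, $n\ge100$ and $D\ge0$, and suppose that $\delta^0(T)\ge\frac n4+D$. Then there are sets $A,B\subseteq V$ and a partition $V=X\cup Y\cup Z$ such that
\begin{itemize}
\item[(a)] $d^-_A(x)\ge n/20$ for all $x\in X$, and $d^+_B(y)\ge n/20$ for all $y\in Y$;
\item[(b)] $\ee(X,Y)\ge nD/3+n|Z|/30$;
\item[(c)] every $\alpha$-sparse cut $(W,V\sm W)$ has $|W\cap B|<\alpha n$ and $|A\sm W|<\alpha n$.
\end{itemize}
\end{lem}

\begin{proof}
If there is no $\alpha$-sparse cut, take $A=B=V$ and $Z=\emptyset$, and let $X,Y$ be a partition with $|X|=\lfloor n/2\rfloor$. Then (a) and (c) are trivial, and (b) follows from Lemma \ref{lem:cut}. Otherwise, let $(A,B)$ be an $\alpha$-sparse cut with $\ee(A,B)$ as small as possible.

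If the smaller side of an $\alpha$-sparse cut has size $m$, then Lemma \ref{lem:cut} gives $\gamma n^2>\alpha n(\frac n4-\frac m2)$. So both sides have size within $2\gamma n/\alpha=\alpha n/5$ of $n/2$. Now let $(W,V\sm W)$ be any $\alpha$-sparse cut. Each edge between $W\cap B$ and $A\sm W$ goes either from $W$ to $V\sm W$ or from $A$ to $B$, so
\[
|W\cap B|\cdot|A\sm W|<2\gamma n^2=\alpha^2n^2/5 .
\]
The two factors differ by $\big||W|-|A|\big|\le2\alpha n/5$. Hence both are less than $\alpha n$, which proves (c).

To get (a), define
\[
X=\{v\in A:d^-_A(v)\ge n/20\},\qquad Y=\{v\in B:d^+_B(v)\ge n/20\},\qquad Z=V\sm(X\cup Y).
\]
Since $|A|,|B|\ge0.48n$, Lemma \ref{lem:folk} applied inside $A$ and inside $B$ gives $|X|,|Y|\ge0.38n-1\ge n/3$. Moving one vertex across $(A,B)$ leaves both sides larger than $\alpha n$, so it cannot decrease $\ee(A,B)$. This means that $d^+_B(v)\le d^-_A(v)$ for $v\in A$, and $d^-_A(v)\le d^+_B(v)$ for $v\in B$. Therefore every $z\in Z$ has both $d^-_A(z)<n/20$ and $d^+_B(z)<n/20$. So $\ee(X,Z)$ and $\ee(Z,Y)$ are at most $n|Z|/20$, and Lemma \ref{lem:cut} yields
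\[
\ee(X,Y)\ge\frac n3\Big(D+\frac{|Z|}4\Big)-\frac{n|Z|}{20}=\frac{nD}3+\frac{n|Z|}{30}. \qedhere
\]
\end{proof}

\section{A bridge}\label{sec:bridge}

The next lemma accounts for the exponent in Theorem \ref{thm:main}. It is a variant of the bridge theorem in \cite[Section 4]{DMS}, with a different proof. Its undirected counterpart is a result of F\"uredi and West \cite{FW}; see also \cite{GJN}.

\begin{lem}\label{lem:bridge}
Let $r,L$ be positive integers and $C=4^{2r+1}L$. Let $X,Y\subseteq V$ be disjoint sets with $\ee(X,Y)\ge Cn^{2-1/r}$. Then there is a transitive $2r$-set, with its first $r$ vertices in $X$ and its last $r$ in $Y$, which has at least $L$ common in-neighbors in $X$ and at least $L$ common out-neighbors in $Y$.
\end{lem}

\begin{proof}
An \emph{$(a,b)$-set} is a transitive set consisting of $a$ vertices of $X$ followed by $b$ vertices of $Y$. Let $t(a,b)$ be the number of these. For a set $Q$, let $U_Q$ be the set of its common in-neighbors in $X$. Since any two vertices are joined by an edge, deleting the first vertex, or the first two, shows that for $a\ge1$
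\[
t(a,b)=\sum_Q|U_Q|\qquad\text{and}\qquad t(a+1,b)=\sum_Q\binom{|U_Q|}2,
\]
where $Q$ runs over the $(a-1,b)$-sets. If $t(a,b)\ge\rho\,t(a-1,b)$, then Cauchy--Schwarz gives $\sum|U_Q|^2\ge\rho\sum|U_Q|$. As $\frac{\rho-1}2\ge\frac\rho4$ for $\rho\ge2$, we obtain
\begin{equation}\label{eq:ratio}
t(a,b)\ge\rho\,t(a-1,b)\quad\Longrightarrow\quad t(a+1,b)\ge\tfrac\rho4\,t(a,b)\qquad(\rho\ge2).
\end{equation}
By symmetry, the same holds in the second coordinate.

Let $d=Cn^{1-1/r}$. Then $t(1,1)=\ee(X,Y)\ge dn\ge d\,t(1,0)$. Repeated use of \eqref{eq:ratio} in the second coordinate gives $t(1,b)\ge4^{-r}d\,t(1,b-1)$ for $2\le b\le r$. Hence
\[
t(1,r)\ge n(4^{-r}d)^r=(4^{r+1}L)^rn^r\ge4^{r+1}L\,t(0,r).
\]
Using \eqref{eq:ratio} another $r-1$ times, now in the first coordinate, we get $t(r,r)>0$ and $t(r,r)\ge16L\,t(r-1,r)$.

Every $(r,r)$-set has the form $\{u\}\cup Q$, where $Q$ is an $(r-1,r)$-set and $u\in U_Q$. Its common in-neighbors in $X$ are the in-neighbors of $u$ in $U_Q$. By Lemma \ref{lem:folk}, for each $Q$ at most $2L$ choices of $u$ have fewer than $L$ of these. So at most $2L\,t(r-1,r)\le t(r,r)/8$ of the $(r,r)$-sets have fewer than $L$ common in-neighbors in $X$. By symmetry, at most $t(r,r)/8$ have fewer than $L$ common out-neighbors in $Y$. Any other $(r,r)$-set is as required.
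\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparation}

Replacing an odd $k$ by $k+1$ does not change $\lceil k/2\rceil$, so we may assume that $k=2r$. Let $L=L(\frac1{20},4k)$ be given by Lemma \ref{lem:common} and put $\alpha=\frac1{2L}$. Let $\eta$ and $C$ be given by Lemmas \ref{lem:link} and \ref{lem:bridge}. Choose an integer $K$, and then $M$ and $c$, with
\[
K\ge\max\Big\{360k^2,\ \frac3\eta\Big(8k+\frac1\eta\Big)\Big\},\qquad M=3\cdot2^{K+2L},\qquad c\ge4(C+25k^2M).
\]
All these constants depend only on $k$. Let $D=cn^{1-1/r}$ and suppose that $\delta^0(T)\ge\frac n4+D$. This forces $n>c$, so by increasing $c$ we may assume that $n$ is as large as we need. Note that
\begin{equation}\label{eq:D}
n\big(D/4-25k^2M\big)\ge Cn^{2-1/r}.
\end{equation}
Let $A,B,X,Y,Z$ be given by Lemma \ref{lem:structure}.

\begin{defn}
A transitive $4k$-set is a \emph{tail} if it has at least $2\alpha n$ common in-neighbors, and an \emph{$A$-tail} if it has that many in $A$. \emph{Heads} and \emph{$B$-heads} are defined in the same way with out-neighbors. A \emph{chain} is a $k$-path whose first $k$ vertices lie in a tail and whose last $k$ vertices lie in a head. It is \emph{left-safe} if this tail can be chosen to be an $A$-tail, and \emph{right-safe} if this head can be chosen to be a $B$-head.
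\end{defn}

By Lemma \ref{lem:common}, any $L$ vertices contain a tail and a head. By Lemma \ref{lem:structure}(a), the tail can be taken to be an $A$-tail if these vertices lie in $X$, and the head a $B$-head if they lie in $Y$.

A \emph{tile} is a transitive $K$-set inside one of $X,Y,Z$, whose first $4k$ vertices form a tail and whose last $4k$ form a head. For a tile in $X$ we require an $A$-tail, and for a tile in $Y$ a $B$-head. These two $4k$-sets are the \emph{ends} of the tile, and the rest is its \emph{middle}. Any $2^{K+2L}$ vertices in one of $X,Y,Z$ contain a tile. Indeed, take a transitive set of size $K+2L$, and choose the tail among its first $L$ vertices, the head among its last $L$, and the middle in between.

Fix a maximal family of disjoint tiles; from now on, ``tile'' means a member of this family. The set $R$ of uncovered vertices has size at most $M$. Let $q$ be $|R|$ plus the number of tiles in $Z$, so that $q\le M+|Z|/K$.

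\subsection{Constructing bridges}

Suppose that $X',Y'$ are disjoint and $\ee(X',Y')\ge Cn^{2-1/r}$, and let $Q$ be the transitive $k$-set given by Lemma \ref{lem:bridge}. Its common in-neighbors in $X'$ contain a tail, and its common out-neighbors in $Y'$ contain a head. Take $k$ vertices of this tail, then $Q$, then $k$ vertices of this head. The result is a chain on $3k$ vertices, whose first half lies in $X'$ and whose second half lies in $Y'$. We call it a \emph{bridge from $X'$ to $Y'$}.

We choose $|R|+q+1$ bridges one at a time. Each must avoid the set $F$ consisting of $R$, all earlier bridges, and all ends of tiles that meet an earlier bridge. Each bridge adds at most $3k\cdot4k=12k^2$ vertices to $F$. Removing $F$ from $T$ destroys at most $n|F|$ edges.

\medskip
\noindent\textbf{Covering $R$.} First we choose one bridge for each $v\in R$. During this stage $|F|\le13k^2M$. Lemma \ref{lem:cut} for the partition $N^-(v),N^+(v),\{v\}$, where $m\ge n/4$ and $\mu\le n$, gives
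\[
\ee\big(N^-(v)\sm F,\ N^+(v)\sm F\big)\ge nD/4-n-n|F|\ge n\big(D/4-25k^2M\big).
\]
By \eqref{eq:D}, there is a bridge from $N^-(v)\sm F$ to $N^+(v)\sm F$. Inserting $v$ between its two halves gives a chain through $v$.

\medskip
\noindent\textbf{Bridges from $X$ to $Y$.} Next we choose bridges $J_0,\dots,J_q$. During this stage
\[
|F|\le M+12k^2(|R|+q)\le25k^2M+|Z|/30,
\]
because $K\ge360k^2$. So Lemma \ref{lem:structure}(b) gives
\[
\ee(X\sm F,\ Y\sm F)\ge nD/3+n|Z|/30-n|F|\ge n\big(D/3-25k^2M\big).
\]
By \eqref{eq:D}, there is a bridge from $X\sm F$ to $Y\sm F$. We build it from an $A$-tail and a $B$-head, so each $J_i$ is both left-safe and right-safe.

\medskip
Now delete the vertices of all bridges from the tiles. Each end meets at most one bridge, so it keeps at least $k$ of its $4k$ vertices. Thus what remains of a tile is a chain, which is left-safe if the tile is in $X$ and right-safe if it is in $Y$. This stays true if we delete any further vertices from its middle.

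\subsection{Finishing the proof}

We have partitioned $V$ into chains: the remains of the tiles, the $|R|$ chains covering $R$, and $J_0,\dots,J_q$. Their number is at most $n/K+|R|+q+1\le3n/K$. Let $P_1,\dots,P_q$ be the chains that cover $R$ or come from tiles in $Z$. Arrange all the chains in the cyclic order
\[
\text{(tiles in $Y$)},\quad\text{(tiles in $X$)},\quad J_0,\ P_1,\ J_1,\ P_2,\ \dots,\ P_q,\ J_q .
\]
Whenever $P'$ follows $P$ in this order, $P$ is right-safe or $P'$ is left-safe. So we can choose a set $S$ of common out-neighbors of the last $k$ vertices of $P$, and a set $S'$ of common in-neighbors of the first $k$ vertices of $P'$, such that $|S|,|S'|\ge2\alpha n$ and either $S\subseteq B$ or $S'\subseteq A$. By Lemma \ref{lem:structure}(c), no $\alpha$-sparse cut $(W,V\sm W)$ has $S\subseteq W$ in the first case, and none has $|S'\sm W|\ge\alpha n$ in the second. Hence Lemma \ref{lem:link} applies to $S$ and $S'$. We call the $k$-path it provides a \emph{link} from $P$ to $P'$.

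Call a vertex \emph{free} if it lies in the middle of a tile and in no bridge. Each chain has at most $8k$ vertices that are not free. We choose the links for all consecutive pairs one at a time, each avoiding the earlier links and all vertices that are not free. This is possible because the set to be avoided never has more than
\[
\frac{3n}K\Big(8k+\frac1\eta\Big)\le\eta n
\]
vertices. Finally, delete the vertices of the links from the tiles. Each chain remains a $k$-path with the same first $k$ and last $k$ vertices.

The chains and links now form a cyclic sequence of disjoint $k$-paths covering $V$, in which the last $k$ vertices of each dominate the first $k$ of the next. Their concatenation is the $k$-th power of a Hamilton cycle. \qed

\section{Concluding remarks}

Tiles of constant size keep the argument short, but they make $c(k)$ very large. In particular, we do not recover the separate result of \cite{DMS} that Theorem \ref{thm:BH} holds once $n\ge\eps^{-O(k)}$.

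The bridge lemma is the only step that needs more than a constant additive term in the degree condition. For odd $k$ the correct term appears to be still unknown. When $k=3$, the bounds of \cite{DMS} place it between orders $n^{1/5}$ and $n^{1/2}$.

\begin{thebibliography}{99}

\bibitem{BH} B. Bollob\'as and R. H\"aggkvist, Powers of Hamilton cycles in tournaments, \emph{J. Combin. Theory Ser. B} 50 (1990), 309--318.

\bibitem{DHLMPT} L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DDF} N. Dragani\'c, F. Dross, J. Fox, A. Gir\~ao, F. Havet, D. Kor\'andi, W. Lochet, D. Munh\'a Correia, A. Scott and B. Sudakov, Powers of paths in tournaments, arXiv:2010.05735.

\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Tight bounds for powers of Hamilton cycles in tournaments, arXiv:2103.10414.

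\bibitem{FW} Z. F\"uredi and D. B. West, Ramsey theory and bandwidth of graphs, \emph{Graphs Combin.} 17 (2001), 463--471.

\bibitem{GKS} A. Gir\~ao, D. Kor\'andi and A. Scott, Powers of paths and cycles in tournaments, arXiv:2105.12484.

\bibitem{GJN} A. Grzesik, O. Janzer and Z. L. Nagy, The Tur\'an number of blow-ups of trees, arXiv:1904.07219.

\bibitem{KKO} P. Keevash, D. K\"uhn and D. Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, \emph{J. London Math. Soc.} 79 (2009), 144--166.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.

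\end{thebibliography}

\end{document}
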